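\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\calS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\Ob}{\overline O_{\lambda_a}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Quiver varieties of type $\mathsf A$]{A short proof of Maffei's theorem on quiver varieties of type $\mathsf A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the isomorphism between quiver varieties of type $\mathsf A$ and Slodowy varieties, by writing down a map in each direction.
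\end{abstract}

\maketitle

The representations of $sl_n$ have been constructed geometrically by Ginzburg \cite{Gi} from flag varieties and by Nakajima \cite{Na1,Na2} from quiver varieties. Nakajima conjectured that every quiver variety of type $\mathsf A$ is a Slodowy variety, and proved this when only the first vertex is framed \cite{Na1}. The general case is due to Maffei \cite{Ma}. He maps an arbitrary quiver variety into one of Nakajima's special kind by solving a system of block matrix equations, and then identifies the image using properness, smoothness, connectedness and a dimension count. Mirkovi\'c and Vybornov \cite{MV1,MV2} also pass through the special case, but use a different slice, for which the map is explicit. Another proof, by Hanany--Witten transitions of bow varieties, was given by Nakajima and Takayama \cite[\S7]{NT}; see also \cite{Na3}.

The proof below rests on one observation. If $u$ is in the Mirkovi\'c--Vybornov slice through $x$ and $F$ is a flag with $u(F_i)\subset F_{i-1}$, then $F_i\subset\ker x^i$, and the spaces
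\[
V_i=\ker x^i/F_i
\]
carry the required quiver representation. This inverts the map directly. We need no auxiliary quiver or bow variety, no special case of the theorem, and no result on normality, smoothness, connectedness, dimension or nonemptiness. Apart from the facts that enter the definitions, we use only linear algebra, representations of $sl_2$ and, for the affine varieties, the standard generators of the ring of invariants.

Several ingredients are borrowed. The slice and the formula for the matrix $u$ are those of \cite{MV1}. The idea of describing stable data as quotients of a module generated by the framing is Lusztig's \cite[\S2]{Lu}; see also \cite{ST,Sh}. The change of slice in Lemma \ref{slices} is the argument of Kostant \cite{Ko} and Gan--Ginzburg \cite{GG}, and it is known that slices of this kind can be exchanged (see \cite{WWY} and \cite[Remark 2.10]{Na3}). We prove what we use of all three.

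\section{Maffei's theorem}

We keep the notation of \cite{Ma} as far as possible. Varieties are complex and reduced, and may be empty.

\subsection{Quiver varieties}
Fix $n\ge2$ and vector spaces $D_i$, $V_i$ of dimensions $d_i$, $v_i$, for $1\le i\le n-1$. Put $V_0=V_n=0$ and $v_0=v_n=0$. Let $\Lambda(d,v)$ be the variety of collections $s=(A,B,\gamma,\delta)$ of linear maps
\[
A_i:V_i\to V_{i+1},\quad B_i:V_{i+1}\to V_i,\quad
\gamma_i:D_i\to V_i,\quad \delta_i:V_i\to D_i
\]
such that
\begin{equation}\label{adhm}
B_iA_i=A_{i-1}B_{i-1}+\gamma_i\delta_i\qquad(1\le i\le n-1).
\end{equation}
Such an $s$ is \emph{stable} if $(V_i)$ is the only collection of subspaces that contains the images of the $\gamma_i$ and is preserved by $A$ and $B$. The stable elements form an open subset $\Lambda^+(d,v)$. The group $GL(V)=\prod GL(V_i)$ acts by change of basis.

\begin{dfn}[Nakajima \cite{Na1,Na2}]
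The variety $M(d,v)$ is the geometric quotient $\Lambda^+(d,v)/GL(V)$, and $M^0(d,v)$ is the affine quotient $\Lambda(d,v)/\!/GL(V)$. The natural map $\pi:M(d,v)\to M^0(d,v)$ is projective, and its image is a closed subvariety $M^1(d,v)$. We write $0$ for the point of $M^0(d,v)$ given by $s=0$. If some $v_i$ is negative, all these varieties are taken to be empty.
\end{dfn}

\subsection{Functions on $M^0$}
A \emph{path} $\alpha$ from $i$ to $j$ is a composable word in the letters $A_k,B_k$ $(1\le k\le n-2)$ that leads from $V_i$ to $V_j$. The empty word is allowed when $i=j$. Evaluating $\alpha$ at $s$ gives a map $\alpha(s):V_i\to V_j$.

\begin{teo}[Lusztig {\cite[Theorem 1.3]{Lu}}]\label{invariants}
The algebra $\mC[\Lambda(d,v)]^{GL(V)}$ is generated by the functions $\Tr\alpha(s)$, for closed paths $\alpha$ of positive length, and by the matrix entries of $\delta_j\alpha(s)\gamma_i$, for paths $\alpha$ from $i$ to $j$.
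\end{teo}

\subsection{Slodowy varieties}
Let $D$ be a vector space of dimension $N$, and let $a=(a_1,\dots,a_n)$ be nonnegative integers with sum $N$. Let $\tN_a$ be the variety of pairs $(u,F)$, where $u\in\g=gl(D)$ and $F$ is a flag $0=F_0\subset\dots\subset F_n=D$ with
\[
\dim F_i/F_{i-1}=a_i,\qquad u(F_i)\subset F_{i-1}\qquad(1\le i\le n).
\]
The image of the projection $\mu_a:\tN_a\to\g$ is the closure $\Ob$ of the nilpotent orbit whose Young diagram $\lambda_a$ has the $a_i$ as column lengths \cite[\S7.2]{CM}. If some $a_i$ is negative, we take $\tN_a$ and $\Ob$ to be empty.

Let $x\in\g$ be nilpotent and let $x,y,h$ be an $sl_2$ triple with $[h,x]=2x$. For $x=0$ we use the zero triple. Write $\g_k$ for the $k$-eigenspace of $\operatorname{ad}h$, and $Z(x)$, $Z(y)$ for the centralizers of $x$, $y$ in $\g$.

\begin{dfn}
A \emph{graded complement} is an $\operatorname{ad}h$-stable subspace $C$ such that $\g=C\oplus[x,\g]$. For such a $C$ put
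\[
\calS_a(C)=(x+C)\cap\Ob,\qquad \tS_a(C)=\mu_a^{-1}(x+C).
\]
By the representation theory of $sl_2$, the space $Z(y)$ is a graded complement. We set $\calS_{a,x}=\calS_a(Z(y))$, and we call $\tS_{a,x}=\tS_a(Z(y))$ the \emph{Slodowy variety}.
\end{dfn}

The choice of complement does not matter.

\begin{lem}\label{slices}
For graded complements $C$ and $C'$ there are isomorphisms $\theta:\calS_a(C')\to\calS_a(C)$ and $\wt\theta:\tS_a(C')\to\tS_a(C)$ with $\mu_a\wt\theta=\theta\mu_a$. If $x\in\Ob$, then $\theta(x)=x$.
\end{lem}

\begin{proof}
The set $U=1+\g_{\le-2}$ is a group, because $\g_{\le-2}$ is a nilpotent associative algebra. We claim that for every $u\in x+\g_{\le0}$ there is a unique $g_C(u)\in U$ that conjugates $u$ into $x+C$, and that it is a polynomial function of $u$.

The map $\operatorname{ad}x:\g_{k-2}\to\g_k$ is surjective for $k\ge1$ and injective for $k\le0$. Hence $C\subset\g_{\le0}$, and for $k\le0$ the map
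\begin{equation}\label{bij}
(C\cap\g_k)\oplus\g_{k-2}\longrightarrow\g_k,\qquad (c,m)\longmapsto c+[x,m]
\end{equation}
is bijective. Write $u=x+w$. We must solve $(1+m)(x+w)=(x+c)(1+m)$ for $m\in\g_{\le-2}$ and $c\in C$. In homogeneous components this reads
\[
c_k+[x,m_{k-2}]=w_k+\sum_{k+2\le r\le0}(m_{k-r}w_r-c_rm_{k-r})\qquad(k\le0).
\]
The right side involves only the pairs $(c_l,m_{l-2})$ with $l>k$. So the claim follows from \eqref{bij} by descending induction on $k$.

For $u\in x+C'$ and $g=g_C(u)$, put $\theta(u)=gug^{-1}$ and $\wt\theta(u,F)=(gug^{-1},gF)$. Uniqueness gives $g_C(x)=1$ and $g_{C'}(\theta(u))=g^{-1}$. Therefore exchanging $C$ and $C'$ yields the inverse maps.
\end{proof}

\subsection{The statement}
Let $d\in\mathbb Z_{\ge0}^{n-1}$ and $v\in\mathbb Z^{n-1}$. Put $N=\sum_j jd_j$ and
\begin{equation}\label{defa}
a_i=\sum_{j=i}^{n-1}d_j-v_i+v_{i-1}\qquad(1\le i\le n),
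\end{equation}
so that $\sum a_i=N$. The following is Theorem 12 of the 1998 preprint of \cite{Ma}, and Theorem 8 of the published version.

\begin{teo}[Maffei]\label{main}
Suppose that $x\in gl(D)$ is nilpotent with $d_j$ Jordan blocks of size $j$, for $1\le j\le n-1$. There are isomorphisms of algebraic varieties $\wt\varphi$ and $\varphi_1$ forming a commutative square
\[
\begin{CD}
M(d,v) @>{\wt\varphi}>> \tS_{a,x}\\
@V{\pi}VV @VV{\mu_a}V\\
M^1(d,v) @>{\varphi_1}>> \calS_{a,x}.
\end{CD}
\]
If these varieties are nonempty, then $0\in M^1(d,v)$ and $\varphi_1(0)=x$.
\end{teo}

\section{Construction of the maps}

Decompose $D$ under the triple $x,y,h$. The space of lowest weight vectors of weight $1-j$ has dimension $d_j$, and we take it as our framing space $D_j$. Then
\begin{equation}\label{dec}
D=\bigoplus_{j=1}^{n-1}\bigl(D_j\oplus xD_j\oplus\dots\oplus x^{j-1}D_j\bigr)
 =xD\oplus D_1\oplus\dots\oplus D_{n-1}.
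\end{equation}
Put
\[
W_i=\bigoplus_{j\ge i}x^{j-i}D_j\quad(1\le i\le n),\qquad
K_i=\ker x^i=W_1\oplus\dots\oplus W_i\quad(0\le i\le n).
\]
Thus $W_n=0$, $K_0=0$ and $K_n=D$. For $1\le i\le n-1$ the map $x$ is injective on $W_{i+1}$, and $W_i=D_i\oplus xW_{i+1}$. Summing \eqref{defa} gives
\begin{equation}\label{dim}
a_1+\dots+a_i=\dim K_i-v_i .
\end{equation}

We regard $\Hom(K_j,D_j)$ as a subspace of $\g$, extending maps by zero on the $W_l$ with $l>j$. The Mirkovi\'c--Vybornov slice is $x+T$, where
\[
T=\bigoplus_{j=1}^{n-1}\Hom(K_j,D_j).
\]

\begin{lem}\label{complement}
The space $T$ is a graded complement.
\end{lem}

\begin{proof}
It is $\operatorname{ad}h$-stable because $h$ preserves every $D_j$ and $W_l$. Since $[x,\g]$ is the orthogonal of $Z(x)$ for the trace form, it remains to see that this form pairs $T$ and $Z(x)$ perfectly. By \eqref{dec}, an element $z\in Z(x)$ amounts to an arbitrary choice of the restrictions $z_j=z|_{D_j}\in\Hom(D_j,K_j)$. For $f=\sum f_j\in T$ we have $\Tr(fz)=\sum_j\Tr(f_jz_j)$, which is a perfect pairing.
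\end{proof}

For $u\in x+T$ we always write $u=x+f_1+\dots+f_{n-1}$ with $f_j\in\Hom(K_j,D_j)$. We put $f_n=0$ and
\[
u_i=x+f_1+\dots+f_i\qquad(0\le i\le n-1).
\]
Note that $u_i(K_{i+1})\subset K_i$ and that $u_i=x$ on $W_{i+1}$.

The identity $u_i=u_{i-1}+f_i$ has the same shape as \eqref{adhm}, with the inclusion $K_i\subset K_{i+1}$ in the role of $A_i$, the map $u_i$ in that of $B_i$, the inclusion $D_i\subset K_i$ in that of $\gamma_i$, and $f_i$ in that of $\delta_i$. The next lemma says that every stable solution of \eqref{adhm} is a quotient of this model for exactly one $u$. The lemma after it describes the possible kernels.

\begin{lem}\label{model}
For each $s\in\Lambda(d,v)$ there is a unique pair $(u,q)$, with $u\in x+T$ and linear maps $q_i:K_i\to V_i$ $(0\le i\le n)$, such that for $1\le i\le n-1$
\begin{subequations}\label{rel}
\begin{align}
A_iq_i&=q_{i+1}|_{K_i},\label{relA}\\
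B_iq_{i+1}&=q_iu_i|_{K_{i+1}},\label{relB}\\
\gamma_i&=q_i|_{D_i},\label{relG}\\
\delta_iq_i&=f_i.\label{relD}
\end{align}
\end{subequations}
This pair depends polynomially on $s$. Moreover $s$ is stable if and only if every $q_i$ is surjective.
\end{lem}

\begin{proof}
Necessarily $q_0=0$ and $q_n=0$, and \eqref{relA}, \eqref{relB} hold trivially for $i=0$. On $W_{i+1}$, equation \eqref{relB} says $q_ix=B_iq_{i+1}$. Together with \eqref{relG}, this defines $q_i$ on $W_i=D_i\oplus xW_{i+1}$, by descending induction on $i$. Next \eqref{relA} defines $q_i$ on the remaining summand $K_{i-1}$ of $K_i$, by ascending induction. Explicitly,
\begin{equation}\label{explicit}
q_i\,x^{j-l}|_{D_j}=(A_{i-1}\cdots A_l)(B_l\cdots B_{j-1})\gamma_j\qquad(1\le l\le\min(i,j)).
\end{equation}
Finally \eqref{relD} defines $u$. This proves uniqueness and polynomial dependence.

The only condition not yet imposed is \eqref{relB} on $K_i$. Assume by induction that \eqref{relB} holds for $i-1$. Then on $K_i$
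\begin{align*}
B_iq_{i+1}=B_iA_iq_i&=A_{i-1}B_{i-1}q_i+\gamma_i\delta_iq_i\\
&=A_{i-1}q_{i-1}u_{i-1}+\gamma_if_i=q_i(u_{i-1}+f_i)=q_iu_i,
\end{align*}
which proves existence.

By \eqref{rel}, the collection $(\Im q_i)$ contains the images of the $\gamma_i$ and is preserved by $A$ and $B$. By \eqref{explicit}, it is the smallest such collection. This gives the last assertion.
\end{proof}

\begin{lem}\label{flags}
Let $u\in x+T$ and let $0=F_0\subset\dots\subset F_n=D$ be subspaces. The following are equivalent:

1) $u(F_i)\subset F_{i-1}$ for $1\le i\le n$;

2) $F_i\subset K_i$, $f_i(F_i)=0$ and $u_{i-1}(F_i)\subset F_{i-1}$ for $1\le i\le n$.

\noindent When they hold, $u=u_{i-1}$ on $F_i$.
\end{lem}

\begin{proof}
If $f_j(F_j)=0$ for all $j$, then $f_j$ vanishes on $F_i$ for $j\ge i$, so $u=u_{i-1}$ on $F_i$. It therefore suffices to deduce from 1) that $F_i\subset K_i$ and $f_i(F_i)=0$.

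Assume by induction that $F_{i-1}\subset K_{i-1}$, and let $w\in F_i$. Then
\[
uw\in K_{i-1}\subset xD\oplus D_1\oplus\dots\oplus D_{i-1}.
\]
In the decomposition \eqref{dec}, the $D_j$-component of $uw$ is $f_jw$. Hence $f_jw=0$ for $j\ge i$. It follows that $xw=uw-\sum_{j<i}f_jw$ lies in $K_{i-1}$, that is, $w\in K_i$.
\end{proof}

Let $s$ be stable, let $(u,q)$ be its pair, and put $F_i=\ker q_i$. Then $F_0=0$ and $F_n=D$. By \eqref{relA} the $F_i$ increase, and by \eqref{relB} and \eqref{relD} they satisfy condition 2) of Lemma \ref{flags}. As the $q_i$ are surjective, $F$ depends regularly on $s$, and \eqref{dim} gives $\dim F_i/F_{i-1}=a_i$. In particular all $a_i$ are nonnegative, and $(u,F)\in\tS_a(T)$.

For any $s\in\Lambda(d,v)$ and $g\in GL(V)$, the pair of $gs$ is $(u,gq)$. So we can make the following definition.

\begin{dfn}
Let $\psi:M^0(d,v)\to x+T$ and $\wt\psi:M(d,v)\to\tS_a(T)$ be the morphisms induced by $s\mapsto u$ and $s\mapsto(u,(\ker q_i))$. They satisfy $\mu_a\wt\psi=\psi\pi$.
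\end{dfn}

\section{Proof of Theorem \ref{main}}

\begin{lem}\label{iso}
The map $\wt\psi$ is an isomorphism.
\end{lem}

\begin{proof}
Let $(u,F)\in\tS_a(T)$. By Lemma \ref{flags} and \eqref{dim}, $F_i$ is a subspace of $K_i$ of codimension $v_i$. In particular, if some $v_i$ is negative then both varieties are empty.

Choose surjections $q_i:K_i\to V_i$ with kernels $F_i$. Since $F_i\subset F_{i+1}$, $u_i(F_{i+1})\subset F_i$ and $f_i(F_i)=0$, there is a unique collection $s=(A,B,\gamma,\delta)$ satisfying \eqref{rel}. On $K_i$ we have
\[
(B_iA_i-A_{i-1}B_{i-1})q_i=q_i(u_i-u_{i-1})=q_if_i=\gamma_i\delta_iq_i,
\]
so $s\in\Lambda(d,v)$. By Lemma \ref{model} the pair of $s$ is $(u,q)$, and $s$ is stable. Another choice of $q$ changes $s$ by an element of $GL(V)$. We thus obtain a map $\tS_a(T)\to M(d,v)$. It is inverse to $\wt\psi$, since $s$ and $(u,q)$ determine each other through \eqref{rel}.

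To see that this map is regular near a given point, identify $V_i$ with a complement in $K_i$ of the space $F_i$ at that point. On the open set where each $V_i$ remains a complement, take for $q_i$ the projection onto $V_i$ along $F_i$. Then
\[
A_i=q_{i+1}|_{V_i},\qquad B_i=q_iu_i|_{V_{i+1}},\qquad
\gamma_i=q_i|_{D_i},\qquad \delta_i=f_i|_{V_i}
\]
are regular functions of $(u,F)$.
\end{proof}

\begin{lem}\label{closed}
The restriction of $\psi$ to $M^1(d,v)$ is a closed immersion.
\end{lem}

\begin{proof}
The variety $M^1(d,v)$ is affine and reduced, and $\Lambda^+(d,v)$ maps onto it. So it is enough to show that each generator in Theorem \ref{invariants} agrees on $\Lambda^+(d,v)$ with a polynomial in the entries of $u$.

For a path $\alpha$ from $i$ to $j$, define $\alpha_u:K_i\to K_j$ by substituting the inclusion $K_k\subset K_{k+1}$ for $A_k$ and the map $u_k:K_{k+1}\to K_k$ for $B_k$. It depends polynomially on $u$. By \eqref{rel},
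\[
\alpha(s)q_i=q_j\alpha_u,\qquad\text{hence}\qquad
\delta_j\alpha(s)\gamma_i=f_j\alpha_u|_{D_i}.
\]
Now let $\alpha$ be closed at $i$, of length $2m>0$, and let $s$ be stable. By Lemma \ref{flags}, $\alpha_u$ preserves $F_i=\ker q_i$ and acts on it as the nilpotent map $u^m$. On $K_i/F_i\simeq V_i$ it induces $\alpha(s)$. Hence $\Tr\alpha(s)=\Tr\alpha_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{iso} and the identity $\psi\pi=\mu_a\wt\psi$, we have
\[
\psi(M^1(d,v))=\mu_a(\tS_a(T))=\calS_a(T).
\]
By Lemma \ref{closed}, $\psi$ therefore restricts to an isomorphism $\psi_1:M^1(d,v)\to\calS_a(T)$. Lemma \ref{complement} allows us to apply Lemma \ref{slices} with $C'=T$ and $C=Z(y)$. The maps $\wt\varphi=\wt\theta\wt\psi$ and $\varphi_1=\theta\psi_1$ are then isomorphisms, and the square commutes.

Suppose that there is a stable $s$. Then $ts$ lies in $\Lambda^+(d,v)$ for every $t\in\mC^*$. Since $M^1(d,v)$ is closed, letting $t$ tend to zero shows that it contains $0$. By \eqref{relD} we have $\psi_1(0)=x$, and so $\varphi_1(0)=\theta(x)=x$.
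\end{proof}

\begin{oss}
The map $\wt\theta$ is the identity over $x$. So the isomorphism $\mu_a^{-1}(x)\simeq\pi^{-1}(0)$ takes a flag $F$ to the spaces $\ker x^i/F_i$, with $A$ and $\gamma$ induced by inclusions, $B$ induced by $x$, and $\delta=0$. This is the type $\mathsf A$ case of the description of $\pi^{-1}(0)$ as a quiver Grassmannian \cite{Lu,ST,Sh}.
\end{oss}

\begin{oss}
The group $\prod GL(D_j)$ is the centralizer of the triple $x,y,h$ in $GL(D)$. It preserves each $W_i$ and normalizes $T$, $Z(y)$ and $U$. By the uniqueness in Lemma \ref{model} and in the proof of Lemma \ref{slices}, both $\wt\varphi$ and $\varphi_1$ are equivariant for it.
\end{oss}

\end{document}
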